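\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Proof}{\medskip\noindent{\it Proof --- \ }}
\newcommand{\qed}{\hfill\rule{2mm}{2mm}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ex}[1]{\mathrm{e}^{#1}}
\newcommand{\Oh}{\mathrm{O}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\sg}{\sigma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Operator factorisation approach to a generalised sine kernel.}

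\vspace{30pt}

{\bf Abstract}

\vspace{12pt}

\parbox{12.5cm}{\small We give a short proof of the large distance asymptotic formula of Gharakhloo, Its and Kozlowski for the Fredholm determinant of the critical generalised sine kernel, and correct one sign in it. An algebraic factorisation writes the determinant as an explicit Gaussian term times the determinant of an operator of the form $I-K$ with $\|K\|\le 1/\sqrt2$. An $L^1$ estimate then compares the latter with the determinant of the Hilbert matrix. No Riemann--Hilbert analysis is needed, and the asymptotics of the pure sine kernel, with the Widom--Dyson constant, come out as a special case instead of being assumed.}
\end{center}

\vspace{20pt}

\section*{Introduction}

The sine kernel determinant gives the probability of a gap in the bulk of the spectrum of a large random Hermitian matrix. Determinants of the same integrable type \cite{IIKS} describe correlations in free fermionic models. For interacting models, such as the XXZ chain, one is led to deform the phase of the sine by arbitrary functions \cite{KKMST1,KKMST2}. The deformation relevant to the emptiness formation probability is the generalised sine kernel at the critical point. Its large distance behaviour was determined by Gharakhloo, Its and Kozlowski \cite{GIK}, and the purpose of this paper is to give a much simpler proof of their result.

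The operator in question is $I+V$ on $L^2([a;b])$, where
\begin{equation}\label{kernel}
V(\la,\mu)=-\frac{\sin\frac12\big(F(\la)-F(\mu)\big)}{\pi(\la-\mu)}\,,\qquad F=mp-ig\,,
\end{equation}
and $m\to+\infty$. This is the kernel of \cite{GIK}, where it is written in terms of $\ex{iF/2}$. Our hypotheses are that
\begin{itemize}
\item $p$ is real valued, with $p'>0$ on $[a;b]$;
\item $p$ and $g$ are of class $C^\infty$ on $[a;b]$, and $g$ may be complex valued.
\end{itemize}
They cover the holomorphic functions considered in \cite{GIK}, since an additive constant in $p$ drops out of \eqref{kernel}.

For the pure sine kernel, $p(\la)=\la$ and $g=0$, the constant term of the asymptotics was predicted by Dyson \cite{Dyson} from Widom's theorem on circular arcs \cite{W71}. It was established by Krasovsky \cite{Kras}, by Ehrhardt \cite{Ehr}, and by Deift, Its, Krasovsky and Zhou \cite{DIKZ}. The proof in \cite{GIK} takes this case as an input and deforms it into the general one. Along the deformation, it integrates a differential identity whose right hand side is evaluated by the steepest descent analysis of a matrix Riemann--Hilbert problem, with a global parametrix and two Hankel function parametrices.

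We replace all of this, the input included, by the exact identity
\begin{equation}\label{intro}
\det[I+V]=\ex{Q[F]}\,\det[I-\sg T]\,.
\end{equation}
Here $Q$ is an explicit quadratic form, $\sg$ is an explicit function on $\R$, and $T$ is the convolution with $s/(\pi^2\sinh s)$, an operator of norm $1/2$. For large $m$ one has $|\sg|\le\sqrt2$. The logarithm of the last determinant is then a geometrically convergent series, and is Lipschitz in $\sg$ for the $L^1$ norm. Up to a translation and an error $\Oh(m^{-1})$ in that norm, $\sg$ depends on $m,p,g$ through a single number. It is therefore enough to compute one family of examples, and this reduces to the determinant of the Hilbert matrix. The outcome is Theorem \ref{main}. It is Proposition 2.1 of \cite{GIK}, with the same remainder and with one necessary change of sign (Remark \ref{sign}). We do not treat the asymptotics of the Riemann--Hilbert solution itself, which \cite{GIK} obtains on the way.

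We have not met \eqref{intro} in the literature, but several ideas used here are borrowed. The closest precedent is Ehrhardt's proof \cite{Ehr}, which also splits off the Gaussian factor of the pure sine kernel exactly. His identity is reached through a discretisation and leaves two determinants of Wiener--Hopf--Hankel type, whose asymptotics are the subject of a separate work \cite{BE}. The scheme of factorising an operator and then evaluating a determinant of exponentials is that of the operator proofs of the strong Szeg\H{o} theorem and of the Borodin--Okounkov formula \cite{W76,BW}. The evaluation is a version of the Helton--Howe--Pincus formula \cite{HH}. Our scalar function $h$ is essentially the one of \cite{DIZ,GIK}. The diagonalisation of the finite Hilbert transform goes back to Koppelman and Pincus \cite{KP}, and the expansion in cyclic integrals to Kac \cite{Kac}. Finally, the idea of reading off the constant from a Toeplitz determinant on a shrinking arc is taken from \cite[Section 2]{DIKZ}, which builds on \cite{W71}.

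Section \ref{S1} contains the factorisation of $I+V$. In Section \ref{S2} we deduce \eqref{intro} and the asymptotics of the determinant. Section \ref{S3} applies the result to the kernel associated with the XXZ chain. The classical facts on which we rely are listed in the Appendix.

\section{Exact factorisation of the operator}\label{S1}

An affine change of variable preserves the form of \eqref{kernel}, so we take $[a;b]=[-1;1]$ until Theorem \ref{main}. In this section $F$ is any smooth complex function on $[-1;1]$. Functions are identified with the corresponding multiplication operators.

\subsection{The kernel and the Cauchy operators}

Let $P_\pm$ be the orthogonal projections of $L^2(\R)$ onto the Hardy spaces $H^2_\pm$ of the upper and lower half-planes. Their compressions to $L^2([-1;1])$ are
\begin{equation}\label{Apm}
(A_\pm v)(\la)=\frac{v(\la)}{2}\mp\frac{1}{2i\pi}\,\mathrm{p.v.}\!\int_{-1}^1\frac{v(\mu)}{\la-\mu}\,\dd\mu\,.
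\end{equation}
Since $A_++A_-=I$, these two operators commute. They are transposes of each other for the bilinear pairing $\int vw$. Comparing \eqref{kernel} with \eqref{Apm} gives $I+V=\ex{iF/2}A_+\ex{-iF/2}+\ex{-iF/2}A_-\ex{iF/2}$, that is,
\begin{equation}\label{start}
\ex{iF/2}\,(I+V)\,\ex{iF/2}=\ex{iF}A_++A_-\ex{iF}\,.
\end{equation}

\subsection{The $h$-function}

Expand $F(\cos\theta)=\sum_{k\ge0}F_k\cos k\theta$. The coefficients decay faster than any power of $k$. Set
\[
h(z)=\frac i2\sum_{k\ge0}F_k\big(z-\sqrt{z^2-1}\,\big)^k\,,\qquad \sqrt{z^2-1}\sim z\ \text{ at infinity}.
\]
This function is bounded and holomorphic on $\Cx\setminus[-1;1]$. Its boundary values from above and below are $h_\pm(\cos\theta)=\frac i2\sum F_k\ex{\mp ik\theta}$, for $0\le\theta\le\pi$. Hence, on $[-1;1]$,
\begin{equation}\label{hpm}
h_++h_-=iF\,,\qquad h_+-h_-=\om\,,\qquad\text{where}\quad \om(\cos\theta)=\sum_{k\ge1}F_k\sin k\theta\,.
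\end{equation}
By \eqref{cheb}, one also has
\begin{equation}\label{uF}
\om(\la)=\sqrt{1-\la^2}\;u_F(\la)\,,\qquad
u_F(\la)=\int_{-1}^1\frac{F(\la)-F(\mu)}{\la-\mu}\,\frac{\dd\mu}{\pi\sqrt{1-\mu^2}}\,,
\end{equation}
and $u_F$ is smooth on $[-1;1]$. We shall write
\begin{equation}\label{Qdef}
\sg=1-\ex{-\om}\qquad\text{and}\qquad Q[F]=-\frac18\sum_{k\ge1}kF_k^2=-\frac1{4\pi}\int_{-1}^1F'(\la)\,\om(\la)\,\dd\la\,.
\end{equation}

\subsection{The factorisation}

Introduce the bounded operator $M$ and its transpose $N$:
\begin{equation}\label{MN}
M=h_+A_++h_-A_-=h_+-\om A_-\,,\qquad N=A_-h_++A_+h_-=h_-+A_-\om\,.
\end{equation}

\begin{prop}\label{fact}
One has
\begin{equation}\label{factor}
\ex{iF/2}\,(I+V)\,\ex{iF/2}=\ex{N}\,\big(I-2A_-\sg A_+\big)\,\ex{M}\,.
\end{equation}
\end{prop}

\Proof
Extend $v\in L^2([-1;1])$ by zero, and consider $w=h_+P_+v+h_-P_-v$ on the whole real line. Outside $[-1;1]$ one has $h_+=h_-$, so $w=hv=0$ there. Thus $w$ is the extension of $Mv$ by zero. Since $h$ is bounded and holomorphic in each half-plane, $h_\pm P_\pm v\in H^2_\pm$, and so $P_\pm w=h_\pm P_\pm v$. Restricting to $[-1;1]$ yields $A_\pm M=h_\pm A_\pm$. We exponentiate, and then transpose:
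\[
A_\pm\ex{M}=\ex{h_\pm}A_\pm\,,\qquad \ex{N}A_\pm=A_\pm\ex{h_\mp}\,.
\]
From $I=(A_++A_-)^2$ we get $I-2A_-\sg A_+=A_+^2+A_-^2+2A_-\ex{-\om}A_+$. As $h_++h_-=2h_+-\om=iF$, the right hand side of \eqref{factor} equals
\[
A_+\ex{iF}A_++A_-\ex{iF}A_-+2A_-\ex{iF}A_+=(A_++A_-)\ex{iF}A_++A_-\ex{iF}(A_++A_-)\,.
\]
This is the right hand side of \eqref{start}. \qed

\subsection{Mapping onto the real line}

We identify $L^2([-1;1])$ with $L^2(\R)$ through the unitary map $v\mapsto v(\tanh s)/\cosh s$, and regard $F,\om,\sg$ as functions of $s$, with $\la=\tanh s$. By \eqref{uF},
\begin{equation}\label{oms}
\om(s)=\frac{u_F(\tanh s)}{\cosh s}\,,
\end{equation}
so that $\om$, $\sg$ and $\partial_sF$ are Schwartz functions. The Cauchy kernel $1/(\la-\mu)$ becomes $1/\sinh(s-s')$. By \eqref{fourier}, $A_\pm$ is therefore the Fourier multiplier $\frac12\big(1\pm\tanh\frac{\pi k}2\big)$. It follows that $T=2A_+A_-$ is the multiplier $1/\big(2\cosh^2\frac{\pi k}{2}\big)$. By \eqref{fourier} again, it is the convolution with
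\begin{equation}\label{T}
T(s)=\frac{s}{\pi^2\sinh s}\,,\qquad\text{and}\qquad 0<T(s)\le\frac1{\pi^2}\,,\qquad\int_\R T(s)\,\dd s=\|T\|=\frac12\,.
\end{equation}
If $f'$ is a Schwartz function, the commutator $[A_-,f]$ has the kernel
\begin{equation}\label{comm}
\frac{f(s')-f(s)}{2i\pi\sinh(s-s')}=\frac{i\pi}{2}\,T(s-s')\int_0^1f'\big(s'+r(s-s')\big)\,\dd r\,.
\end{equation}
This is a Schwartz function on $\R^2$, equal to $-f'(s)/(2i\pi)$ on the diagonal. The kernel $\sg(s)T(s-s')$ is Schwartz as well. Hence $[A_-,F]$, $[A_-,\om]$, $[A_-,\sg]$ and $\sg T$ are trace class.

\section{The determinant}\label{S2}

\subsection{An exact identity for the determinant}

\begin{prop}\label{exact}
For every smooth $F:[-1;1]\to\Cx$, one has $\det[I+V]=\ex{Q[F]}\det[I-\sg T]$.
\end{prop}

\Proof
Let $E(\tau)=\ex{\tau M}\ex{-i\tau F}\ex{\tau N}$. By \eqref{factor}, conjugation by $\ex{-iF/2}\ex{N}$ shows that $I+V$ is similar to
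\[
\big(I-2A_-\sg A_+\big)\,E(1)\,.
\]
The operator $2A_-\sg A_+=2[A_-,\sg]A_++\sg T$ is trace class. Moving $A_-$ from left to right, by (D2) of the Appendix, we see that the first factor has determinant $\det[I-\sg T]$.

For the second factor, \eqref{hpm} and \eqref{MN} give $M+N-iF=[A_-,\om]$ and $[N,F]=[A_-,F]\,\om$. Therefore
\begin{align*}
\ex{-\tau M}\,E'(\tau)E(\tau)^{-1}\,\ex{\tau M}&=M-iF+\ex{-i\tau F}N\ex{i\tau F}\\
&=[A_-,\om]+i\int_0^\tau\ex{-irF}\,[A_-,F]\,\om\,\ex{irF}\,\dd r\,.
\end{align*}
So $E'$ is continuous in trace norm, and $E(\tau)-I$ is trace class because $E(0)=I$. By \eqref{comm} and \eqref{Qdef},
\[
\tr[A_-,\om]=-\frac1{2i\pi}\int_\R\partial_s\om\,\dd s=0\,,\qquad
i\tr\big([A_-,F]\,\om\big)=-\frac1{2\pi}\int_\R\om\,\partial_sF\,\dd s=2Q[F]\,.
\]
Thus $\partial_\tau\ln\det E(\tau)=2\tau Q[F]$, and $\det E(1)=\ex{Q[F]}$. \qed

\subsection{A continuity estimate}

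For any $\sg\in L^1(\R)$ with $|\sg|\le\sqrt2$, define
\begin{equation}\label{Lam}
\Lambda[\sg]=-\sum_{\ell\ge1}\frac1\ell\int_{\R^\ell}\prod_{j=1}^\ell\sg(s_j)\,T(s_j-s_{j+1})\,\dd^\ell s\,,\qquad s_{\ell+1}=s_1\,.
\end{equation}

\begin{lemma}\label{lip}
The series \eqref{Lam} converges and is invariant under translations of $\sg$. For any two such functions,
\[
\big|\Lambda[\sg]-\Lambda[\tilde\sg]\big|\le\|\sg-\tilde\sg\|_{L^1(\R)}\,.
\]
If $\sg$ is also a Schwartz function, then $\det[I-\sg T]=\ex{\Lambda[\sg]}$.
\end{lemma}

\Proof
By telescoping, $\big|\prod\sg(s_j)-\prod\tilde\sg(s_j)\big|\le2^{(\ell-1)/2}\sum_j|\sg-\tilde\sg|(s_j)$. Fix one variable $s_j$, bound one factor $T$ by $\pi^{-2}$, and integrate the other factors successively. By \eqref{T}, the result is at most $\pi^{-2}2^{-(\ell-1)}$. The $\ell$th terms of the two series thus differ by at most $\pi^{-2}2^{-(\ell-1)/2}\|\sg-\tilde\sg\|_{L^1}$. These constants sum to $(2+\sqrt2)/\pi^2<1$, which gives the estimate and, with $\tilde\sg=0$, the convergence. Translation invariance is clear. For the last claim, the $\ell$th integral is $\tr(\sg T)^\ell$, and $\|\sg T\|\le1/\sqrt2<1$. \qed

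\subsection{A solvable case}

\begin{lemma}\label{model}
For an integer $n\ge1$, let $\sg_n(s)=1-\tanh^{2n}(s/2)$. Then, with $G$ the Barnes function,
\begin{equation}\label{modelas}
\Lambda[\sg_n]=\ln\bigg(\frac{4^{n^2}}{(2\pi)^n}\,\frac{G(n+1)^4}{G(2n+1)}\bigg)=-\frac14\ln n+\frac{\ln2}{12}+3\zeta'(-1)+\Oh(n^{-2})\,.
\end{equation}
\end{lemma}

\Proof
For $0<\alpha<\pi$, put $p_\alpha(\la)=2\arctan\big(\la\tan\frac\alpha2\big)$ and $q=\tan\frac\alpha4$. We apply Proposition \ref{exact} to $F=np_\alpha$, and then let $\alpha\to\pi$ with $n$ fixed.

Taking $z=q\ex{i\theta}$ in \eqref{atan} gives
\begin{equation}\label{palpha}
p_\alpha(\cos\theta)+2i\artanh\Big(\sin\frac\alpha2\,\sin\theta\Big)=4\sum_{j\ge0}\frac{(-1)^jq^{2j+1}}{2j+1}\,\ex{i(2j+1)\theta}\,.
\end{equation}
The real part provides the coefficients $F_k$, and the imaginary part provides $\om$. Since $\sin\theta=1/\cosh s$, we find
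\begin{equation}\label{Qalpha}
Q[F]=-2n^2\artanh(q^2)=n^2\ln\cos\frac\alpha2\,,\qquad \om(s)=2n\artanh\Big(\frac{\sin(\alpha/2)}{\cosh s}\Big)\,.
\end{equation}
As $\alpha\to\pi$, the function $\sg=1-\ex{-\om}$ takes values in $[0;1]$ and increases to $\sg_n$. It thus converges in $L^1$. By Proposition \ref{exact} and Lemma \ref{lip},
\begin{equation}\label{limit}
\ex{\Lambda[\sg_n]}=\lim_{\alpha\to\pi}\ \frac{\det[I+V]}{\big(\cos\frac\alpha2\big)^{n^2}}\,.
\end{equation}

The unitary change of variable $x=p_\alpha(\la)$ maps $[-1;1]$ onto $[-\alpha;\alpha]$, and turns the kernel $1/(\la-\mu)$ into $1/\big(2\sin\frac{x-y}2\big)$. So $V$ becomes the rank $n$ kernel
\[
-\frac{\sin\frac{n(x-y)}2}{2\pi\sin\frac{x-y}2}=-\frac1{2\pi}\sum_{j=0}^{n-1}\ex{i(j-\frac{n-1}2)(x-y)}\,.
\]
By the Andr\'eief identity,
\[
\det[I+V]=\det\bigg[\int_\alpha^{2\pi-\alpha}\ex{i(j-k)x}\frac{\dd x}{2\pi}\bigg]_{j,k=0}^{n-1}
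=\frac1{n!\,(2\pi)^n}\int_{[\alpha;2\pi-\alpha]^n}\prod_{j<k}\big|\ex{ix_j}-\ex{ix_k}\big|^2\,\dd^nx\,.
\]
Set $\varepsilon=2(\pi-\alpha)$ and $x_j=\alpha+\varepsilon y_j$. By \eqref{hilbert}, the last expression is asymptotic to $\varepsilon^{n^2}(2\pi)^{-n}G(n+1)^4/G(2n+1)$ as $\varepsilon\to0$, while $\cos\frac\alpha2\sim\varepsilon/4$. Since $\Lambda[\sg_n]$ is real, \eqref{limit} gives the first equality in \eqref{modelas}. The second follows from \eqref{barnes}. \qed

\subsection{Asymptotic behaviour of $\det[I+V]$}

\begin{theorem}\label{main}
Let $p$ and $g$ satisfy the hypotheses of the Introduction on $[a;b]$, and set
\[
u(\la)=\int_a^b\frac{p(\la)-p(\mu)}{\la-\mu}\,\frac{\dd\mu}{\pi\sqrt{(\mu-a)(b-\mu)}}\,.
\]
Then $\det[I+V]\ne0$ for large $m$ and, for a suitable branch of the logarithm,
\begin{multline}\label{result}
\ln\det[I+V]=m^2\int_a^b\!\!\int_a^b\frac{2\la\mu+2ab-(a+b)(\la+\mu)}{\sqrt{(\la-a)(b-\la)(\mu-a)(b-\mu)}}
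\bigg(\frac{p(\la)-p(\mu)-\frac im[g(\la)-g(\mu)]}{\la-\mu}\bigg)^2\frac{\dd\la\,\dd\mu}{(4\pi)^2}\\
-\frac14\ln m+\frac18\ln\bigg(\frac{16}{(b-a)^2\,u(a)u(b)}\bigg)+\frac{\ln2}{12}+3\zeta'(-1)+\Oh(m^{-1})\,.
\end{multline}
\end{theorem}

\Proof
An increasing affine change of variable preserves the determinant, the double integral and the product $(b-a)^2u(a)u(b)$. We may thus take $[a;b]=[-1;1]$. By \eqref{douglas}, the first line of \eqref{result} is then $Q[F]$.

According to \eqref{oms},
\[
\om(s)=\frac{m\,u(\tanh s)-i\,u_g(\tanh s)}{\cosh s}\,,
\]
where $u\ge\min p'>0$ and $u_g$ is bounded. For large $m$ we therefore have $|\im\om|\le\re\om$, and so
\[
|\sg|=\bigg|\om\int_0^1\ex{-r\om}\,\dd r\bigg|\le\frac{|\om|}{\re\om}\le\sqrt2\,.
\]
Proposition \ref{exact} and Lemma \ref{lip} now give $\det[I+V]=\ex{Q[F]+\Lambda[\sg]}$.

We compare $\sg$ with a translate of $\sg_n$. Put
\[
\nu=\frac m2\sqrt{u(1)u(-1)}\,,\qquad n=\lceil\nu\rceil\,,\qquad s_0=\frac12\ln\frac{u(1)}{u(-1)}\,,
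\]
so that $4\nu\ex{\pm s_0}=2mu(\pm1)$. One has $\sg_n(s-s_0)=1-\ex{-\psi(s)}$, with $\psi(s)=4n\artanh\big(\ex{-|s-s_0|}\big)$. Write $x=\ex{-|s|}$. Below, $c,C>0$ and the implied constants do not depend on $s$ or on $m$, taken large.

On the whole line, $\re\om\ge cmx$ and $\psi\ge cmx$. For $\pm s\ge|s_0|+1$, we use $\tanh s=\pm1+\Oh(x^2)$, $1/\cosh s=2x+\Oh(x^3)$ and $n=\nu+\Oh(1)$. They show that $\om$ and $\psi$ are both of the form
\[
2m\,u(\pm1)\,x+\Oh(x+mx^3)\,.
\]
In this region, therefore, $|\ex{-\om}-\ex{-\psi}|\le C(x+mx^3)\ex{-cmx}$. On the remaining bounded interval, $\ex{-\om}$ and $\ex{-\psi}$ are exponentially small in $m$. As $|\dd s|=|\dd x|/x$, we obtain
\[
\big\|\sg-\sg_n(\cdot-s_0)\big\|_{L^1(\R)}\le 2C\int_0^\infty(1+mx^2)\,\ex{-cmx}\,\dd x+\Oh(m^{-1})=\Oh(m^{-1})\,.
\]
By Lemmas \ref{lip} and \ref{model}, and since $\ln n=\ln\nu+\Oh(m^{-1})$,
\[
\Lambda[\sg]=-\frac14\ln\nu+\frac{\ln2}{12}+3\zeta'(-1)+\Oh(m^{-1})\,.
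\]
This is the second line of \eqref{result}. \qed

\begin{rem}\label{sign}
{\rm In Proposition 2.1 of the arXiv version of \cite{GIK}, the product $u(a)u(b)$ is printed in the numerator inside the logarithm. It has to be in the denominator. Indeed, the substitution $(m,p)\mapsto(2m,p/2)$ changes neither the kernel nor the double integral, and it halves $u$. It leaves \eqref{result} invariant, whereas it would shift the printed formula by $-\frac12\ln2$. All the other terms of the two formulae coincide.}
\end{rem}

\section{The kernel associated with the XXZ spin-1/2 chain}\label{S3}

The study of the emptiness formation probability in \cite[Section 3]{GIK} leads to an operator $W$ on the counterclockwise arc $\Gamma_\alpha=\{\ex{ix}:|x|<\alpha\}$, $0<\alpha<\pi$. Its kernel with respect to $\dd\mu$ is
\[
W(\la,\mu)=-\frac{e(\la)/e(\mu)-e(\mu)/e(\la)}{2i\pi(\la-\mu)}\,,\qquad e(\la)=\la^{m/2}\ex{t\varphi(\la)/2}\,,
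\]
where $t$ is fixed and $\varphi$ is analytic near the closed arc. Its asymptotics follow at once from Theorem \ref{main}.

For $\la=\ex{ix}$ and $\mu=\ex{iy}$, one has $\dd\mu/(\la-\mu)=\ex{i(y-x)/2}\,\dd y/\big(2\sin\frac{x-y}2\big)$. A conjugation removes the exponential prefactor. The change of variable $x=p_\alpha(z)$ from the proof of Lemma \ref{model} then makes $W$ similar to the kernel \eqref{kernel} on $[-1;1]$, with $p=p_\alpha$ and $g(z)=t\varphi(\ex{ip_\alpha(z)})$. By \eqref{uF} and \eqref{Qalpha}, $u(\pm1)=2\sin\frac\alpha2$. Write $\varphi(\ex{ip_\alpha(\cos\theta)})=\sum_{k\ge0}\varphi_k\cos k\theta$ and $q=\tan\frac\alpha4$. Computing $Q[F]$ from \eqref{Qdef} and \eqref{palpha}, we get
\begin{multline}\label{arc}
\ln\det[I+W]=m^2\ln\cos\frac\alpha2+imt\sum_{j\ge0}(-1)^jq^{2j+1}\varphi_{2j+1}+\frac{t^2}8\sum_{k\ge1}k\varphi_k^2\\
-\frac14\ln\Big(m\sin\frac\alpha2\Big)+\frac{\ln2}{12}+3\zeta'(-1)+\Oh(m^{-1})\,.
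\end{multline}
At $t=0$ this is Widom's formula \cite{W71}.

\begin{rem}
{\rm Formula \eqref{arc} agrees with the final result of \cite[Section 3]{GIK}, where the two sums appear as loop integrals of $\varphi\,\dd\ln r$ and $\varphi\,\dd\eta$ around $[-1;1]$. In the variable $\xi=z-\sqrt{z^2-1}$, the functions used there are $r=\cos\frac\alpha2\cdot\frac{1-iq\xi}{1+iq\xi}$ and $\eta=\frac12\sum\varphi_k\xi^k$, and one has $\frac1{2i\pi}\oint\varphi\,\dd(\xi^k)=-k\varphi_k/2$.}
\end{rem}

\appendix

\section{Classical formulae}

Besides their multiplicativity and similarity invariance, we use the following standard properties of Fredholm determinants \cite{GK,Simon}.
\begin{itemize}
\item[(D1)] A Schwartz kernel on $\R^2$, or a smooth kernel on a compact square, defines a trace class operator. Its trace is the integral over the diagonal.
\item[(D2)] If $X,Y$ are bounded and both $XY$ and $YX$ are trace class, then $\det[I-XY]=\det[I-YX]$. Indeed, the two products have the same non-zero eigenvalues, with the same algebraic multiplicities.
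\item[(D3)] If $E(\tau)$ is invertible and $E(\tau)-I$ is $C^1$ in trace norm, then $\partial_\tau\ln\det E=\tr(E'E^{-1})$. If $K$ is trace class and $\|K\|<1$, then $\det[I-K]=\exp\big(-\sum_{\ell\ge1}\tr K^\ell/\ell\big)$.
\end{itemize}

We also need three elementary identities. The second formula in \eqref{fourier} is the $k$-derivative of the first.
\begin{gather}
\frac1\pi\int_0^\pi\frac{\cos k\theta-\cos k\theta'}{\cos\theta-\cos\theta'}\,\dd\theta'=\frac{\sin k\theta}{\sin\theta}\,,\qquad k=0,1,2,\dots,\label{cheb}\\
\int_\R\frac{\sin ks}{\sinh s}\,\dd s=\pi\tanh\frac{\pi k}2\,,\qquad\int_\R\frac{s\cos ks}{\sinh s}\,\dd s=\frac{\pi^2}{2\cosh^2\frac{\pi k}2}\,,\qquad k\in\R,\label{fourier}\\
2\arctan z=\arctan\frac{2\re z}{1-|z|^2}+i\artanh\frac{2\im z}{1+|z|^2}\,,\qquad|z|<1.\label{atan}
\end{gather}

Let $G(n+1)=\prod_{j=1}^{n-1}j!$. Hilbert's determinant \cite{Hilbert} and the asymptotics of the Barnes function \cite{Barnes} read
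\begin{gather}
\frac1{n!}\int_{[0;1]^n}\prod_{j<k}(y_j-y_k)^2\,\dd^ny=\det\Big[\frac1{j+k+1}\Big]_{j,k=0}^{n-1}=\frac{G(n+1)^4}{G(2n+1)}\,,\label{hilbert}\\
\ln G(n+1)=\frac{n^2}2\ln n-\frac{3n^2}4+\frac n2\ln2\pi-\frac{\ln n}{12}+\zeta'(-1)+\Oh(n^{-2})\,.\label{barnes}
\end{gather}

Finally, Douglas's formula for the Dirichlet integral takes the following form for a smooth function $F$ on $[-1;1]$:
\begin{equation}\label{douglas}
\int_{-1}^1\!\int_{-1}^1\frac{2\la\mu-2}{\sqrt{(1-\la^2)(1-\mu^2)}}\bigg(\frac{F(\la)-F(\mu)}{\la-\mu}\bigg)^2\frac{\dd\la\,\dd\mu}{(4\pi)^2}=-\frac18\sum_{k\ge1}kF_k^2\,.
\end{equation}
To check it, put $\la=\cos\theta$ and $\mu=\cos\theta'$, so that $(1-\la\mu)/(\la-\mu)^2=|\ex{i\theta}-\ex{i\theta'}|^{-2}+|\ex{i\theta}-\ex{-i\theta'}|^{-2}$. By symmetry and by orthogonality in $\theta$, the left hand side equals
\[
-\frac1{16\pi^2}\int_{-\pi}^\pi\!\int_{-\pi}^\pi\frac{\big(F(\cos(\theta+x))-F(\cos\theta)\big)^2}{|\ex{ix}-1|^2}\,\dd\theta\,\dd x
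=-\frac1{16\pi}\sum_{k\ge1}F_k^2\int_{-\pi}^\pi\bigg|\frac{\ex{ikx}-1}{\ex{ix}-1}\bigg|^2\dd x\,,
\]
and the last integral is $2\pi k$.

\end{document}
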